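\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\smallskip\noindent\underline{$\bullet$ \it #1}\smallskip\par}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Partial regularity of 3-D inhomogeneous Navier-Stokes system]
{Partial regularity of 3-D inhomogeneous incompressible Navier-Stokes system with arbitrary density ratio}
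\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the 3-D inhomogeneous incompressible Navier-Stokes system at their first blow-up time $T$. If the initial density is H\"older continuous and lies between two arbitrary positive constants, we prove that the singular set at time $T$ has Hausdorff dimension at most one. This is the dimension given by the Caffarelli-Kohn-Nirenberg theorem for constant density. If the density is merely bounded above and below, we prove that, outside a set of dimension at most one, the flow up to time $T$ is countably Lipschitz and creates no new discontinuity of the density. In particular, the interface of a Lipschitz density patch with an arbitrary jump is still countably $2$-rectifiable at time $T$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of the set on which a large solution of the following system can become singular:
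\begin{equation}\label{INS}
\left\{\begin{array}{l}
\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
\rho(\p_tu+u\cdot\na u)-\D u+\na\pi=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $\pi$ of a viscous incompressible mixture. We always assume that $\rho_0$ is a Borel function and that
\begin{equation}\label{data}
0<c_0\le\rho_0\le C_0<\infty,\qquad u_0\in H^1(\R^3),\qquad\dive u_0=0.
\end{equation}
Neither $u_0$ nor $C_0/c_0-1$ is assumed to be small.

Three properties of \eqref{INS} are available for such data. The density is carried by a volume preserving flow, so it stays between $c_0$ and $C_0$. The energy law gives
\begin{equation}\label{energy}
\sup_t\|u(t)\|_{L^2}^2+\int\|\na u(t)\|_{L^2}^2\,dt\le C\|u_0\|_{L^2}^2.
\end{equation}
Finally, the system is invariant under $(\rho,u)\mapsto(\rho(\la^2t,\la x),\la u(\la^2t,\la x))$.

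Global weak solutions were constructed by Simon \cite{Si} and Lions \cite{Li}. The theory in scaling invariant spaces began with Danchin \cite{Da}. Zhang \cite{Z} obtained global Fujita-Kato solutions for merely bounded densities and velocities small in $\dot B^{1/2}_{2,1}$, and Danchin and Wang \cite{DW} proved their uniqueness. The small data theory has since reached $\dot H^{1/2}$ \cite{HSWZ} and, under further conditions on the density, Besov spaces of negative index \cite{HSWZZ} and $BMO^{-1}$ \cite{HN}. Lions \cite{Li} asked whether a density patch keeps the regularity of its boundary. This has been answered in many cases where the solution is known to be global, that is, in the plane or for small data; see \cite{LZ,GG,DM,SV}.

For large data in $\R^3$ one has the following local result.

\begin{thm}[\cite{PZZ,Z}]\label{local}
Under \eqref{data}, the system \eqref{INS} has a unique maximal solution on an interval $[0,T[$ such that, for $0<s<T'<T$,
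\begin{gather*}
u\in C([0,T'];H^1)\cap L^\infty(s,T';H^2),\qquad \na u\in L^1(0,T';L^\infty),\\
(\p_tu,\na^2u,\na\pi)\in L^2(0,T';L^2).
\end{gather*}
\end{thm}

For $t<T$, the flow $X(t,\cdot)$ of $u$ is thus a bi-Lipschitz, volume preserving homeomorphism, and $\rho(t,X(t,a))=\rho_0(a)$. From now on $(\rho,u)$ is this solution and $T<\infty$. We write $Q_r(t,x)=\,]t-r^2,t[\,\times B(x,r)$.

\begin{defi}
The singular set $S$ is the set of $x\in\R^3$ such that $u$ is unbounded on $Q_r(T,x)$ for every small $r>0$.
\end{defi}

For constant density, Scheffer \cite{Sc} began the study of singular sets, and Caffarelli, Kohn and Nirenberg \cite{CKN} proved a space-time result which implies $\mathcal H^1(S)=0$. For variable density there are Serrin type criteria \cite{Kim}, but we have not found in the literature any bound on the size of $S$.

There are two obstacles. The pressure now solves
\[
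\dive(\rho^{-1}\na\pi)=\dive(\rho^{-1}\D u-u\cdot\na u),
\]
and \eqref{energy} does not control the first term on the right. More seriously, the density is not smoothed by the equation, and \eqref{energy} does not prevent particles of different densities from colliding at time $T$. So even for smooth $\rho_0$, the rescaled densities near a point $(T,x)$ are only known to lie between $c_0$ and $C_0$.

Our main result is that the Caffarelli-Kohn-Nirenberg dimension nevertheless holds for every density ratio.

\begin{thm}\label{thm1}
Assume \eqref{data}, and let $\rho_0$ be locally of class $C^\alpha$ for some $\alpha\in\,]0,1/2]$. Then
\[
\dim_{\mathcal H}S\le1.
\]
More precisely, for every $x$ outside a closed set of Hausdorff dimension at most one, there is $r>0$ such that $\rho$ and $u$ belong to $L^\infty(T-r^2,T;C^\alpha(B(x,r)))$.
\end{thm}

It follows from a result which holds in the whole class of bounded densities considered in \cite{Z}.

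\begin{thm}\label{thm2}
Assume only \eqref{data}. There are sets $\cG,\Sigma\subset\R^3$, with $\dim_{\mathcal H}\Sigma\le1$, which have the following properties.
\begin{itemize}
\item[(1)] For $a\in\cG$, the limit $X(T,a)=\lim_{t\to T}X(t,a)$ exists. The set $\cG$ is a countable union of compact sets on each of which $X(T,\cdot)$ is Lipschitz, and $\R^3\setminus\Sigma\subset X(T,\cG)$.
\item[(2)] If $a\in\cG$, $x=X(T,a)$ and $\rho_0$ is continuous at $a$, then
\begin{equation}\label{cont}
\lim_{r\to0}\|\rho-\rho_0(a)\|_{L^\infty(Q_r(T,x))}=0.
\end{equation}
\item[(3)] If moreover $x\notin\Sigma$, then for some $r>0$
\begin{equation}\label{reg1}
u\in L^{24}(Q_r(T,x))\cap L^2(T-r^2,T;C^{1/10}(B(x,r))).
\end{equation}
If in addition $\rho_0$ is $C^\alpha$ near $a$, with $0<\alpha\le1/2$, then for some $r>0$
\begin{equation}\label{reg2}
\rho,\,u\in L^\infty(T-r^2,T;C^\alpha(B(x,r))).
\end{equation}
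\end{itemize}
\end{thm}

In particular, $\dim_{\mathcal H}S\le\max(1,\dim_{\mathcal H}J)$, where $J$ is the set of points near which $\rho_0$ is not H\"older continuous. We also obtain a partial answer to Lions' question for large three-dimensional data, at the blow-up time itself.

\begin{col}\label{patch}
Let $\rho_0=\eta_1{\bf 1}_D+\eta_2{\bf 1}_{D^c}$, where $D$ is a bounded Lipschitz domain and $\eta_1\ne\eta_2$ are arbitrary positive numbers. Let $\mathcal I$ be the set of all limits of sequences $X(t_j,a_j)$ with $a_j\in\p D$ and $t_j\to T$. Then, apart from a set of dimension at most one, $\mathcal I$ is covered by countably many Lipschitz images of subsets of $\R^2$. Moreover $\dim_{\mathcal H}(S\setminus\mathcal I)\le1$.
\end{col}

\begin{rmk}
\begin{itemize}
\item[(1)] Theorem \ref{thm1} includes constant densities, so a smaller dimension would improve on \cite{CKN}.
\item[(2)] Our results fall short of \cite{CKN} in two respects. We bound the dimension but do not prove $\mathcal H^1(S)=0$, and we treat the first blow-up time, not the later singular times of a weak solution. In Corollary \ref{patch} we do not prove that $u$ is bounded near points of $\mathcal I$.
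\item[(3)] Uniqueness of almost every trajectory \cite{RS,Ga} and the Lusin-Lipschitz estimates of \cite{CDL} allow exceptional sets of zero or small volume. The dimension one in Theorem \ref{thm2}(1) comes from a cancellation in the momentum equation.
\end{itemize}
\end{rmk}

We close the introduction with some notation. We set
\[
\av f{p;x,R}=\Bigl(\frac1{|B(x,R)|}\int_{B(x,R)}|f|^p\,dy\Bigr)^{1/p}.
\]
A \emph{dyadic} number is an integer power of $2$, and sums over radii run over dyadic numbers. A \emph{trajectory} is a curve $t\mapsto X(t,a)$, and $a$ is its \emph{label}. The Leray projector is $\PP$, and $L^qL^p$ stands for $L^q_t(L^p_x)$. The letter $C$ denotes constants which may change from line to line.

\section{Ideas of the proof and structure of the paper}

The proof has three steps. We first find trajectories along which the flow is under control. We then show that the density stays continuous along them. Only at the end do we use an $\e$-regularity argument.

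For $0<\delta\le1/4$, let
\[
N_\delta(t,x)^2=A_\delta\Bigl(\|u(t)\|_{H^1}^2+\int_{\R^3}\frac{|\na u(t,y)|^2}{|x-y|^{1+2\delta}}\,dy\Bigr).
\]
Apply the Sobolev-Poincar\'e inequality on the balls $B(x,2^{-j}R)$ and sum over $j\ge0$. This shows that, for a large enough constant $A_\delta$ and all $R>0$,
\begin{equation}\label{N}
\begin{gathered}
|u(t,x)|\le N_\delta(t,x),\qquad \av{u(t)-u(t,x)}{6;x,R}\le R^\delta N_\delta(t,x),\\
\|\na u(t)\|_{L^2(B(x,R))}\le R^{\frac12+\delta}N_\delta(t,x).
\end{gathered}
\end{equation}
We define
\[
\cG_\delta=\Bigl\{a\in\R^3:\ \int_{T/2}^TN_\delta(t,X(t,a))^2\,dt<\infty\Bigr\}.
\]
By \eqref{N}, $X(T,a)$ exists for $a\in\cG_\delta$.

\begin{prop}\label{prop1}
The set $\cG_\delta$ is a countable union of compact sets on each of which $X(T,\cdot)$ is Lipschitz. The set $\Sigma_\delta=\R^3\setminus X(T,\cG_\delta)$ has Hausdorff dimension at most $1+2\delta$.
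\end{prop}

The bounds \eqref{N} only say that $u$ is H\"older continuous at the particle, which is far from a Lipschitz bound. However, by the momentum equation, each frequency piece of $u$ is a time derivative along the trajectory, up to a quadratic error. This is reminiscent of the use of $\D^{-1}\dive(\rho u)$ for compressible flows \cite{De}. We remove these time derivatives by a product of correctors, one for each scale.

\begin{prop}\label{prop2}
If $a\in\cG_\delta$ and $\rho_0$ is continuous at $a$, then \eqref{cont} holds with $x=X(T,a)$.
\end{prop}

This is the main step. The estimates behind Proposition \ref{prop1} show that fluid of a different density fills only a small fraction of a small ball around the particle. We must exclude thin filaments of such fluid, of arbitrarily small volume. We bound their speed by freezing the whole density profile at one time, and then show that they cannot cross a well chosen moving shell.

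The speed bound is a local version of the $L^1L^\infty$ estimate of \cite{FGT}. A shrinking region selected by pigeonholing was used by Tao \cite{Tao}. The semigroup of a time independent density appears in \cite{Xu}, and the density is frozen at a point in \cite{HN}.

\begin{prop}\label{prop3}
Suppose that $X(t,a)\to x$ as $t\to T$, that \eqref{cont} holds, and that
\begin{equation}\label{small}
\|u\|_{L^2L^6(Q_r(T,x))}\le r^{\frac12+\delta}\quad\mbox{for all small }r.
\end{equation}
Then \eqref{reg1} holds. If $\rho_0$ is $C^\alpha$ near $a$, with $0<\alpha\le1/2$, then \eqref{reg2} holds.
\end{prop}

Here we replace the local energy inequality by a duality argument in which the pressure $\pi$ never appears. For constant density, $\e$-regularity criteria without pressure are in \cite{W,ABP}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Sigma'_\delta$ be the set of points at which \eqref{small} fails. For small dyadic $r$, cover $\R^3$ by balls $B(x_j,r)$ such that the balls $B(x_j,4r)$ have bounded overlap. By Sobolev's inequality and \eqref{energy},
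\[
\sum_j\|u\|^2_{L^2L^6(Q_{4r}(T,x_j))}\le C\int_{T-16r^2}^T\bigl(\|\na u\|_{L^2}^2+r^{-2}\|u\|_{L^2}^2\bigr)dt\le C.
\]
So at most $Cr^{-1-2\delta}$ terms of the sum exceed $r^{1+2\delta}$. Each point of $\Sigma_\delta'$ lies in one of the corresponding balls $B(x_j,r)$ for infinitely many dyadic $r$. Hence $\dim_{\mathcal H}\Sigma'_\delta\le1+2\delta$. The theorem now follows from the three propositions, with
\[
\cG=\bigcup_{k\ge4}\cG_{1/k},\qquad\Sigma=\bigcap_{k\ge4}\bigl(\Sigma_{1/k}\cup\Sigma'_{1/k}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{patch}]
In the setting of Theorem \ref{thm1}, the set of points where \eqref{reg2} holds for some $r$ is open, and it contains $\R^3\setminus\Sigma$.

For the corollary, let $x\notin\Sigma$ and write $x=X(T,a)$ with $a\in\cG$. If $a\notin\p D$, then $x\notin S$ by \eqref{reg2}. Moreover \eqref{cont} forces $\rho$ to be constant on some $Q_r(T,x)$, so $x\notin\mathcal I$. If $a\in\p D$, then $x\in\mathcal I$. Thus $\mathcal I\subset\Sigma\cup X(T,\cG\cap\p D)$ and $S\setminus\mathcal I\subset\Sigma$.
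\end{proof}

Propositions \ref{prop1}, \ref{prop2} and \ref{prop3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The classical results that we use are stated in Appendix \ref{app}.

\section{The proof of Proposition \ref{prop1}}\label{S3}

We use a truncated Oseen tensor. Let $\chi\in C_c^\infty(B(0,1))$ be radial and equal to $1$ near $0$, and let $h=-\chi|x|/(8\pi)$. Then $\D^2h=\delta_0-\varphi$, where $\varphi\in C_c^\infty(B(0,1))$ and $\int\varphi=1$. Set
\begin{gather*}
\Gamma=(\D h)\,{\rm Id}-\na^2h,\qquad\Gamma^\s=\s^{-1}\Gamma(\cdot/\s),\qquad G^\s=\Gamma^{2\s}-\Gamma^\s,\\
\varphi^\s=\s^{-3}\varphi(\cdot/\s),\qquad w_\s=\varphi^\s*w.
\end{gather*}
The kernel $\Gamma^\s$ is supported in $B(0,\s)$, and $|\na^k\Gamma^\s|\le C_k|x|^{-1-k}$. The kernel $G^\s$ is smooth and supported in $B(0,2\s)$, and $|\na^kG^\s|\le C_k\s^{-1-k}$. Since $\Gamma$ is divergence free, for every solenoidal $w$ and every $p$ we have
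\begin{equation}\label{oseen}
w-w_\s=\Gamma^\s*(\D w-\na p),\qquad w_\s-w_{2\s}=G^\s*(\D w-\na p).
\end{equation}

Let $G$ be $\Gamma^\s$ or $\p_iG^\s$, and let $\gamma$ be an absolutely continuous curve. The equation $\D u-\na\pi=\p_t(\rho u)+\dive(\rho u\otimes u)$ gives
\begin{equation}\label{curve}
(G*\D u)(t,\gamma)=\frac d{dt}\bigl[(G*\rho u)(t,\gamma)\bigr]+\int\bigl((u(t,y)-\dot\gamma)\cdot\na G\bigr)(\gamma-y)\,\rho u(t,y)\,dy.
\end{equation}

We shall truncate such identities as follows. Suppose that $A=\dot P+B$ on an interval, with values in a Euclidean space. Let $Q$ be the projection of $P$ onto the closed ball of center $0$ and radius $\la$. Then $|\dot Q|\le|\dot P|$, and $\dot Q=\dot P$ almost everywhere on $\{|P|\le\la\}$. Hence
\begin{equation}\label{trunc}
|Q|\le\min(\la,|P|),\qquad|A-\dot Q|\le3|B|+2\la^{-1}|A||P|.
\end{equation}

\begin{lem}\label{shadow}
Let $V_\s(t,x)=\sup_{R\le2\s}\av{u(t)}{2;x,R}$. For every trajectory $Y$ and every $\s>0$, there is a locally Lipschitz curve $Z$ on $]0,T[$ such that, with $V=V_\s(t,Y(t))$,
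\[
|Z-Y|\le\min(\s,C\s^2V),\qquad|\dot Z-u_\s(Y)|+|\dot Z-u_\s(Z)|\le C\s V^2.
\]
\end{lem}

\begin{proof}
Note that $|\dot Y|\le V$. Take $G=\Gamma^\s$ and $\gamma=Y$ in \eqref{curve}. This gives $A:=(u-u_\s)(Y)=\dot P+B$, with
\[
|A|\le CV,\qquad|P|\le C\s^2V,\qquad|B|\le C\s V^2.
\]
Apply \eqref{trunc} with $\la=\s$ and put $Z=Y-Q$. Then $|\dot Z-u_\s(Y)|\le C\s V^2$. The remaining bound follows because $|\na u_\s|\le C\s^{-1}V$ on $B(Y,\s)$.
\end{proof}

\begin{defi}
A trajectory $Y$ is $\delta$-good on an interval $I\subset\,]0,T[$ of length at most $1$ if there is a function $n$, with $\int_In^2\,dt\le1$, such that
\[
|u(t,Y(t))|\le n(t),\qquad\av{u(t)-u(t,Y(t))}{2;Y(t),R}\le R^\delta n(t)\quad\mbox{for }0<R\le2.
\]
\end{defi}

\begin{lem}\label{flow}
There are $K\ge1$ and $\ell_*>0$, depending only on $\delta$ and $C_0$, with the following property. Let $Y$ be $\delta$-good on $I$, let $0<\ell\le\ell_*$, and let $\Phi_{t,s}$ be the flow of $u_\ell$ from time $s$ to time $t$. Then for all $s,t\in I$ and $x,x'\in B(Y(s),\ell^{1-\delta/8})$,
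\[
|\Phi_{t,s}(x)-Y(t)|\le K\bigl(|x-Y(s)|+\ell\bigr),\qquad|\Phi_{t,s}(x)-\Phi_{t,s}(x')|\le K|x-x'|.
\]
\end{lem}

\begin{proof}
Let $|y-Y(t)|\le\ell^{1-\delta/4}$ and $\ell\le\s\le1$. Then $B(y,\s)\subset B(Y(t),2\s^{1-\delta/4})$, so
\begin{equation}\label{tube}
\av{u-\dot Y}{2;y,\s}\le C\s^{\delta-\frac\delta4(\frac32+\delta)}n\le C\s^{\delta/2}n.
\end{equation}
Let each of $\gamma_0,\gamma_1$ be either $Y$ or an integral curve of $u_\ell$. We work on a subinterval of $I$ where both stay within distance $\ell^{1-\delta/4}$ of $Y$. By \eqref{tube}, the curves $\gamma_\vartheta=(1-\vartheta)\gamma_0+\vartheta\gamma_1$ satisfy $|\dot\gamma_\vartheta-\dot Y|\le C\ell^{\delta/2}n$. We have
\[
u_\ell(\gamma_1)-u_\ell(\gamma_0)=A(\gamma_1-\gamma_0),\qquad A=\int_0^1\na u_\ell(\gamma_\vartheta)\,d\vartheta.
\]
Let $\s_k=2^k\ell$, and choose $m$ with $1/2<\s_m\le1$. Then
\[
A=\sum_{k=0}^{m-1}A_k+O(n),\qquad A_k=\int_0^1\na(u_{\s_k}-u_{\s_{k+1}})(\gamma_\vartheta)\,d\vartheta.
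\]
By \eqref{oseen}, \eqref{curve} and \eqref{tube}, $A_k=\dot P_k+B_k$ with
\[
|A_k|\le C\s_k^{\delta/2-1}n,\qquad|P_k|\le C\s_kn,\qquad|B_k|\le C\s_k^{\delta/2}n^2.
\]
Applying \eqref{trunc} with $\la=\s_k^{\delta/4}/2$, we obtain matrices $Q_k$ such that
\[
|Q_k|\le\min\bigl(\tfrac12\s_k^{\delta/4},C\s_kn\bigr),\qquad|A_k-\dot Q_k|\le C\s_k^{\delta/4}n^2.
\]

Now let $L_0={\rm Id}$, $L_{k+1}=L_k({\rm Id}+Q_k)$ and $W=L_m$. The order matters: the finest scale stands on the left. All the matrices $L_k^{\pm1}$ are bounded by $C$, and
\[
|L_k-{\rm Id}|+|L_{k+1}^{-1}-{\rm Id}|\le C\s_kn,\qquad\dot WW^{-1}=\sum_{k<m}L_k\dot Q_kL_{k+1}^{-1}.
\]
It follows that
\[
|A-\dot WW^{-1}|\le Cn+C\sum_{k<m}\bigl(|A_k-\dot Q_k|+\s_kn|A_k|\bigr)\le C(n+n^2).
\]
Gronwall's inequality for $W^{-1}\xi$ then shows that every solution of $\dot\xi=A\xi+f$ satisfies, in both directions of time,
\begin{equation}\label{ode}
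|\xi(t)|\le C\Bigl(|\xi(s)|+\Bigl|\int_s^t|f|\,dt'\Bigr|\Bigr).
\end{equation}

Take first $\gamma_0=Y$ and $\gamma_1=\Phi_{t,s}(x)$. Let $Z$ be given by Lemma \ref{shadow} with $\s=\ell$, and note that $V\le Cn$. Since $|A||Z-Y|\le C\ell n^2$, the function $\xi=\gamma_1-Z$ solves $\dot\xi=A\xi+O(\ell n^2)$. So \eqref{ode} gives the first inequality as long as $|\gamma_1-Y|\le\ell^{1-\delta/4}$. For small $\ell$ we have $K(\ell^{1-\delta/8}+\ell)<\ell^{1-\delta/4}$, and by continuity the inequality holds on all of $I$.

The second inequality is \eqref{ode} for the difference of two integral curves of $u_\ell$, with $f=0$.
\end{proof}

\begin{col}\label{two}
If $Y$ and $Y'$ are $\delta$-good on $I$, $s,t\in I$ and $|Y(s)-Y'(s)|\le\ell_*$, then $|Y(t)-Y'(t)|\le3K|Y(s)-Y'(s)|$.
\end{col}

\begin{proof}
Take $\ell=|Y(s)-Y'(s)|$, and compare $\Phi_{t,s}(Y'(s))$ with both $Y(t)$ and $Y'(t)$.
\end{proof}

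\begin{proof}[Proof of Proposition \ref{prop1}]
For large $k$, let $t_k=T-2^{-k}$ and
\[
\cG_{\delta,k}=\Bigl\{a:\ \int_{t_k}^TN_\delta(t,X(t,a))^2\,dt\le1\Bigr\}.
\]
These sets are closed by Fatou's lemma. They increase to $\cG_\delta$, because $N_\delta\le C\|u\|_{H^2}$. By \eqref{N}, the trajectories with labels in $\cG_{\delta,k}$ are $\delta$-good on $[t_k,T[$. By Corollary \ref{two}, $X(T,\cdot)$ is therefore Lipschitz on compact subsets of $\cG_{\delta,k}$. In particular $\Sigma_\delta$ is a Borel set.

Suppose that $\dim_{\mathcal H}\Sigma_\delta>1+2\delta$. Frostman's lemma gives $d>1+2\delta$, a compact set $F\subset\Sigma_\delta$, and a probability measure $\nu$ on $F$ such that $\nu(B(x,r))\le Cr^d$ for all $x$ and $r$. Fix $T'\in\,]t_k,T[$, and let $Y_x$ be the trajectory with $Y_x(T')=x$. For $t\in[t_k,T']$, put
\[
F_t=\Bigl\{x\in F:\ \int_t^{T'}N_\delta(s,Y_x(s))^2\,ds\le1\Bigr\}.
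\]
Let $\nu_t$ be the image of $\nu|_{F_t}$ under $x\mapsto Y_x(t)$. By Corollary \ref{two}, $\nu_t(B(y,r))\le Cr^d$, with $C$ independent of $t$, $k$ and $T'$. As $d>1+2\delta$, Fubini's theorem gives $\int N_\delta(t,\cdot)^2\,d\nu_t\le C\|u(t)\|_{H^1}^2$. Integrating in $t$, we find
\[
\int_F\min\Bigl(1,\int_{t_k}^{T'}N_\delta(t,Y_x(t))^2\,dt\Bigr)d\nu(x)\le C\int_{t_k}^T\|u\|_{H^1}^2\,dt.
\]
By \eqref{energy}, we can fix $k$ so that the right-hand side is less than $1$.

Thus for each $T'$ there is $x'\in F$ such that $\int_{t_k}^{T'}N_\delta(t,Y_{x'}(t))^2\,dt<1$. In particular $|Y_{x'}(t)-x'|\le(T'-t)^{1/2}$ on $[t_k,T']$, so the labels of these trajectories are bounded. Along a sequence $T'\to T$, the points $x'$ converge to some $x\in F$ and the labels converge to some $a$. Then $a\in\cG_{\delta,k}$ by Fatou's lemma, and $|X(t,a)-x|\le(T-t)^{1/2}$. Hence $x\in X(T,\cG_\delta)$, which contradicts $F\subset\Sigma_\delta$.
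\end{proof}

\section{The proof of Proposition \ref{prop2}}\label{S4}

We begin with a linear estimate. Let $\bar\rho(x)$ be measurable, with $c_0\le\bar\rho\le C_0$, and let $\la\ne0$ with $|\arg\la|\le3\pi/4$. Consider a source $\ff=\dive F+f$, with $F\in L^2$ and $f\in L^{6/5}$. By the Lax-Milgram lemma, the system
\[
\la\bar\rho v-\D v+\na p=\ff,\qquad\dive v=0
\]
has a unique solution $v=\mathcal R(\la)\ff\in H^1$, and
\begin{equation}\label{res}
|\la|^{1/2}\|v\|_{L^2}\le C[\ff],\qquad[\ff]:=\|F\|_{L^2}+\|f\|_{L^{6/5}}.
\end{equation}
For a source $g\in L^2$, the same argument gives
\begin{equation}\label{res2}
|\la|\,\|\mathcal R(\la)g\|_{L^2}+|\la|^{1/2}\|\na\mathcal R(\la)g\|_{L^2}\le C\|g\|_{L^2}.
\end{equation}
We also set
\[
[\ff]_{x,R}=R^{-1/2}\bigl(\|F\|_{L^2(B(x,R))}+\|f\|_{L^{6/5}(B(x,R))}\bigr).
\]

Given $c\in[c_0,C_0]$, $\omega>0$ and a dyadic $R_0\le1$, we say that $\bar\rho$ is \emph{nearly constant at $x$ above scale $\s$} if
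\[
\av{\bar\rho-c}{6;x,R}\le\omega\quad\mbox{for all dyadic }R\in[\s,R_0].
\]
This is a condition on averages. It allows $\bar\rho$ to be arbitrary on a small fraction of each ball.

\begin{lem}\label{resolvent}
For each $\theta\in\,]0,1/2]$ there is $\omega=\omega(\theta,c_0,C_0)>0$ with the following property. If $\s\le R_0$ is dyadic and $\bar\rho$ is nearly constant at $x$ above scale $\s$, then
\[
\av{\mathcal R(\la)\ff}{2;x,\s}\le C|\la|^{-1/2}\s^{-\theta}\Bigl([\ff]+\sum_{\s\le R\le R_0}R^{\theta-1}[\ff]_{x,R}\Bigr),
\]
where $C$ depends only on $\theta$, $c_0$, $C_0$ and $R_0$.
\end{lem}

\begin{proof}
Put $\mu=\bar\rho-c$, $\mathcal T=\la(c\la-\D)^{-1}\PP$ and $v^0=(c\la-\D)^{-1}\PP\ff$. Then $v=\mathcal R(\la)\ff$ satisfies $v+\mathcal T(\mu v)=v^0$. For $k=0,1$, the operator $(c\la-\D)^{-1}\PP\na^k$ has a kernel bounded by $C|\la|^{-1/2}|y|^{-2-k}$, and the kernel of $\mathcal T$ is bounded by $C|y|^{-3}$. These bounds follow from the corresponding symbol estimates, which are uniform in $\la$.

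If $w\in L^2$ and $g=w+\mathcal T(\mu w)$, then $w-g=-\la\mathcal R(\la)(\mu g)$. So $\|w\|_{L^2}\le C\|g\|_{L^2}$ by \eqref{res2}. We apply this to $w=\zeta v$, where $\zeta=1$ on $B(x,R)$, $\zeta$ is supported in $B(x,2R)$, and $|\na\zeta|\le C/R$. We get
\[
\|\zeta v\|_{L^2}\le C\|\zeta v^0\|_{L^2}+C\|(\mathcal T\zeta-\zeta\mathcal T)(\mu v)\|_{L^2}.
\]
The kernel of the commutator is bounded by $C\min(R^{-1}|y|^{-2},|y|^{-3})$, whose $L^{6/5}$ norm is $CR^{-1/2}$. By Young's inequality, the part of $\mu v$ in $B(x,4R)$ thus contributes at most
\[
CR^{-1/2}\|\mu\|_{L^6(B(x,4R))}\|v\|_{L^2(B(x,4R))}.
\]
For the sources of $v^0$ in $B(x,4R)$ we use \eqref{res} with constant density. Outside $B(x,4R)$ we use the kernel bounds on dyadic annuli. With $v_R:=\av v{2;x,R}$, the result is
\[
v_R\le C\sum_{R'\ge R}\Bigl(\av\mu{6;x,R'}v_{R'}+|\la|^{-1/2}R'^{-1}[\ff]_{x,R'}\Bigr),
\]
where $C$ depends only on $c_0$ and $C_0$.

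By \eqref{res}, the terms with $R'>R_0$ add up to at most $C(R_0)|\la|^{-1/2}[\ff]$. Replace them by this bound, replace $\av\mu{6;x,R'}$ by $\omega$ in the other terms, and call the resulting right-hand side $w_R$. For $\s\le R\le R_0$ we have $v_R\le w_R$, and hence
\[
w_R\le w_{2R}+C\omega w_R+C|\la|^{-1/2}R^{-1}[\ff]_{x,R}.
\]
Choose $\omega$ so that $1-C\omega\ge2^{-\theta}$, and iterate from $R_0$ down to $\s$.
\end{proof}

We now apply this to the nonlinear solution. Set
\begin{gather*}
U_R(s,x)=R^{1/2}\av{u(s)}{4;x,R},\qquad U_R'(s,x)=R^{3/2}\av{\na u(s)}{12/7;x,R},\\
H_R(t,\tau,x)=\Bigl(U_R(t-\tau,x)+\frac1\tau\int_{t-\tau}^tU_R(s,x)\,ds\Bigr)(U_R+U_R')(t-\tau,x),\\
k_\s(\tau)=\s^{-1}\tau^{-1/2}\min(1,\s^2/\tau).
\end{gather*}
Note that $\int_0^\infty k_\s\,d\tau=4$. Expressions such as $H_R$ will be integrated in $t$ by means of
\begin{equation}\label{CS}
\int\Bigl(f_1(t-\tau)+\frac1\tau\int_{t-\tau}^tf_1\,ds\Bigr)f_2(t-\tau)\,dt\le2\|f_1\|_{L^2}\|f_2\|_{L^2}.
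\end{equation}

\begin{lem}\label{frozen}
Let $\theta$ and $\omega$ be as in Lemma \ref{resolvent}, and let $\s\le R_0/2$ be dyadic. If $3T/4\le t<T$ and $\rho(t)$ is nearly constant at $x$ above scale $\s$, then
\[
|u_\s-u_{2\s}|(t,x)\le\s^{1-\theta}e_\s(t)+C\sum_{\s\le R\le R_0}\Bigl(\frac\s R\Bigr)^{1-\theta}\int_0^{t-T/2}k_\s(\tau)H_R(t,\tau,x)\,d\tau.
\]
Here $e_\s$ does not depend on $x$, and $\|e_\s\|_{L^1(3T/4,T)}\le C$ uniformly in $\s$.
\end{lem}

\begin{proof}
Fix $t$ and take $\bar\rho=\rho(t)$. The associated analytic semigroup is given by
\[
E(\tau)=\frac1{2\pi i}\int e^{\la\tau}\mathcal R(\la)\,d\la.
\]
The contour consists of the rays $\arg\la=\pm3\pi/4$, $|\la|\ge1/\tau$, joined by a circular arc through $1/\tau$. The operator $E(\tau)$ annihilates gradients, and $\bar\rho E'(\tau)\ff-\D E(\tau)\ff$ is a gradient. For solenoidal $w\in H^1$, we have $E(\tau)\D w=E'(\tau)(\bar\rho w)$, and $E(\tau)(\bar\rho w)\to w$ in $L^2$ as $\tau\to0$.

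We differentiate $s\mapsto E(t-s)(\rho u)(s)$ and integrate over $]T/2,t[$. This gives
\begin{equation}\label{duh}
u(t)=E(t-\tfrac T2)(\rho u)(\tfrac T2)-\int_0^{t-T/2}\bigl(E(\tau)\ff_0+\tau E'(\tau)\ff_1\bigr)\,d\tau,
\end{equation}
where
\[
\ff_0=\dive(\rho u\otimes u)(t-\tau),\qquad\ff_1=\tau^{-1}\bigl(\rho(t-\tau)-\rho(t)\bigr)u(t-\tau).
\]
The mass equation shows that $\ff_1$ is quadratic as well. Indeed, with ${\bf m}=\tau^{-1}\int_{t-\tau}^t\rho u\,ds$,
\[
\ff_1=(\dive{\bf m})\,u(t-\tau)=\sum_i\p_i\bigl({\bf m}_i\,u(t-\tau)\bigr)-{\bf m}\cdot\na u(t-\tau).
\]
By H\"older's inequality, for $j=0,1$,
\[
[\ff_j]_{x,R}\le CH_R,\qquad[\ff_j]\le C\Bigl(\|u(t-\tau)\|_{H^1}+\frac1\tau\int_{t-\tau}^t\|u\|_{H^1}\,ds\Bigr)\|u(t-\tau)\|_{H^1}.
\]

Let $w=\tau^jE^{(j)}(\tau)\ff_j$. Then $\D w-\na p=\bar\rho\,\tau^jE^{(j+1)}(\tau)\ff_j$ for some $p$. Lemma \ref{resolvent} at scale $2\s$ and the contour integral give
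\[
\av w{2;x,2\s}+\tau\av{\D w-\na p}{2;x,2\s}\le C\tau^{-1/2}\s^{-\theta}\Bigl([\ff_j]+\sum_{\s\le R\le R_0}R^{\theta-1}H_R\Bigr).
\]
We estimate $(w_\s-w_{2\s})(x)$ directly when $\tau\le\s^2$, and by \eqref{oseen} when $\tau>\s^2$. In both cases
\[
|w_\s-w_{2\s}|(x)\le C\s^{1-\theta}k_\s(\tau)\Bigl([\ff_j]+\sum_{\s\le R\le R_0}R^{\theta-1}H_R\Bigr).
\]
The terms $[\ff_j]$ go into $e_\s$, by \eqref{CS} and \eqref{energy}.

Finally, by \eqref{res2}, $E'(t-T/2)(\rho u)(T/2)$ is bounded in $H^1\subset L^6$, uniformly for $t\ge3T/4$. So by \eqref{oseen} the first term of \eqref{duh} contributes at most $C\s^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $Y=X(\cdot,a)$, $n(t)=N_\delta(t,Y(t))$ and $c=\rho_0(a)$. Then $n\in L^2(T/2,T)$, and $|Y(t)-Y(s)|\le C|t-s|^{1/2}$ on $[T/2,T[$. Fix $t_1\ge3T/4$ such that $Y$ is $\delta$-good on $I=[t_1,T[$.

Put $\kappa=\delta/16$ and $\theta=\kappa/2$, and let $\omega$ be given by Lemma \ref{resolvent}. Fix $0<\eta\le\omega/2$ and let
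\[
\cF(t)=\{y:\ |\rho(t,y)-c|>\eta\}=X(t,\cF(0)).
\]
We call the labels in $\cF(0)$ \emph{foreign}. Since $\rho_0$ is continuous at $a$, the set $\cF(t_1)$ misses a ball centered at $Y(t_1)$. We shall prove that, for some $r'>0$,
\begin{equation}\label{goal}
|\cF(t)\cap B(Y(t),r')|=0\quad\mbox{for all }t\in I.
\end{equation}
As $\eta$ is arbitrarily small, this implies \eqref{cont}. Fix $\e_0>0$ such that
\begin{equation}\label{eps0}
|\cF(t)\cap B(y,R)|\le\e_0R^3\quad\Longrightarrow\quad\av{\rho(t)-c}{6;y,R}\le\omega.
\end{equation}

Let $\ell$ be a small dyadic number and $r=\ell^{1-\kappa}$. Constants below do not depend on $\ell$. We define the barrier
\[
\beta(t,y)=|\Phi_{t_1,t}(y)-Y(t_1)|,
\]
where $\Phi$ is the flow of $u_\ell$. Thus $\beta$ is transported by $u_\ell$. Since $r\ll\ell^{1-\delta/8}$, Lemma \ref{flow} shows that $\beta(t,\cdot)$ is $K$-Lipschitz on $B(Y(t),10Kr)$, and that
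\begin{equation}\label{incl}
B\bigl(Y(t),\tfrac r{4K}\bigr)\subset\{\beta(t,\cdot)\le\tfrac r2\},\qquad\{\beta(t,\cdot)\le5r\}\subset B(Y(t),6Kr).
\end{equation}
For every absolutely continuous curve $Z$ in $B(Y(t),10Kr)$, we have
\begin{equation}\label{dbeta}
\Bigl|\frac d{dt}\beta(t,Z(t))\Bigr|\le K|\dot Z-u_\ell(Z)|.
\end{equation}

\step{Step 1. The foreign volume is small.}

Let $\mathcal E$ be the set of foreign labels whose trajectories enter $\{\beta<4r\}$ during $I$. At time $t_1$ all foreign particles have $\beta>5r$. So for each $a'\in\mathcal E$ there is a time interval $I'$ on which $\beta(t,X(t,a'))$ passes from $5r$ to $4r$ and stays between these values. By \eqref{dbeta} and Lemma \ref{shadow} with $\s=\ell$,
\[
r-2K\ell\le C\ell\int_{I'}V_\ell(t,X(t,a'))^2\,dt.
\]
The maximal theorem and \eqref{N} give $\|V_\ell(t)\|_{L^6(B(Y(t),6Kr))}\le Cr^{1/2}n(t)$. Integrating over $a'\in\mathcal E$ and using that the flow preserves volume, we obtain $r|\mathcal E|\le C\ell r^3$. That is,
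\begin{equation}\label{vol}
|\mathcal E|\le C\ell^\kappa r^3.
\end{equation}

This holds for all small dyadic $\ell$. By \eqref{incl}, $R^{-3}|\cF(t)\cap B(Y(t),R)|\to0$ as $R\to0$, uniformly for $t\in I$. We can therefore fix a dyadic $R_0\le1$, independent of $\ell$, such that $|\cF(t)\cap B(Y(t),13K^2R)|\le\e_0R^3$ for all $R\le R_0$ and $t\in I$. It follows that
\begin{equation}\label{large}
|\cF(t)\cap B(y,R)|\le\e_0R^3\quad\mbox{if }y\in B(Y(t),6Kr)\mbox{ and }\tfrac r{2K}\le R\le R_0.
\end{equation}

\step{Step 2. A bound on the speed.}

We claim that there is a function $g\ge0$ on $I$, with
\begin{equation}\label{g}
\int_Ig\,dt\le C(r^{1+2\delta}+\ell^{1-\theta})=o(r)\quad\mbox{as }\ell\to0,
\end{equation}
which has the following property. If $\s\le\ell$ is dyadic, $y\in B(Y(t),6Kr)$, and $\rho(t)$ is nearly constant at $y$ above scale $\s$, then
\begin{equation}\label{speed}
|u_\s-u_\ell|(t,y)\le g(t).
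\end{equation}

For $0<\tau\le t-T/2$, put $L=\max(r,\sqrt\tau)$. The points $y$ in question lie in $B(Y(s),CL)$ for all $s\in[t-\tau,t]$. Let $h_R^L(s)$ be the supremum of $(U_R+U_R')(s,\cdot)$ over that ball.

If $L<R\le1$, then $h_R^L\le CR^{1/2}n$ by \eqref{N}. If $R\le L$, we split $u$ into $u(s,Y(s))$ and $\tilde u=u-u(s,Y(s))$. The first part contributes at most $R^{1/2}n$. On a ball $B=B(Y(s),CL)$, with a larger $C$, the embedding $H^1(B)\subset L^{6,2}(B)$ and \eqref{N} give
\[
\|\tilde u\|_{L^{6,2}(B)}+\|\na u\|_{L^2(B)}\le CL^{\frac12+\delta}n.
\]
We apply Lemma \ref{lorentz} to ${\bf 1}_B\tilde u$ with $(p,q)=(4,6)$, and to ${\bf 1}_B\na u$ with $(p,q)=(12/7,2)$. Altogether, for all dyadic $R\le1$,
\begin{equation}\label{hR}
\|h_R^L\|^2_{L^2(T/2,T)}\le CR+b_R^L,\qquad\sum_Rb_R^L\le CL^{1+2\delta}.
\end{equation}

To define $g$, replace $U_R$ and $U_R+U_R'$ by $h_R^L$ in the right-hand side of Lemma \ref{frozen}, and sum over all dyadic $\s<\ell$. Then \eqref{speed} holds by telescoping. By \eqref{CS} and \eqref{hR},
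\[
\int_Ig\,dt\le C\ell^{1-\theta}+C\sum_{\s<\ell}\ \sum_{\s\le R\le R_0}\Bigl(\frac\s R\Bigr)^{1-\theta}\int_0^Tk_\s(\tau)\bigl(R+b_R^L\bigr)\,d\tau.
\]
The terms containing $R$ add up to at most $C\ell^{1-\theta}$. For $\tau\le r^2$ we have $L=r$. Summing first in $\s$, we bound this part of the remaining terms by $C\sum_Rb_R^r\le Cr^{1+2\delta}$. For $\tau>r^2$ we sum first in $R$, and obtain
\[
C\sum_{\s<\ell}\int_{r^2}^T\s\tau^{-3/2}\tau^{\frac12+\delta}\,d\tau\le C\ell.
\]
This proves \eqref{g}.

\step{Step 3. The choice of a shell.}

Let $\hat\beta(t,y)=\beta(t,y)+K\int_{t_1}^tg\,dt'$. By \eqref{g}, $0\le\hat\beta-\beta\le r/4$ for small $\ell$. For $0\le s\le4r$, let $m(s)$ be the measure of the set of foreign labels whose trajectories enter $\{\hat\beta<s\}$ during $I$. If $m(r)=0$, then \eqref{goal} holds with $r'=r/(4K)$, by \eqref{incl}. We assume that $m(r)>0$, and derive a contradiction for small $\ell$.

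The functions
\[
w(s)=r\bigl(m(s)/r^3\bigr)^{1/7},\qquad\Psi(s)=w(s)+\int_I\int_{\{\hat\beta<s\}}|\na u|^2\,dy\,dt
\]
are nondecreasing. By \eqref{vol}, \eqref{incl} and \eqref{N}, $\Psi(4r)=o(r)$. Apply the weak type $(1,1)$ maximal inequality to the measure $d\Psi$. We obtain $s_0\in[r,2r]$, and a number $\e$ which tends to $0$ with $\ell$, such that
\begin{equation}\label{pigeon}
\Psi(4r)\le\e r,\qquad\Psi(s_0+h)-\Psi(s_0-h)\le\e h\quad\mbox{for all }0<h\le r.
\end{equation}
Put $m_0=m(s_0)>0$ and $d=w(s_0)\le\e r$. By \eqref{pigeon}, for small $\e$,
\begin{equation}\label{doub}
m(s_0-d)\ge m_0/2,\qquad m(s_0+2Kd)\le2m_0.
\end{equation}
Let $\s'$ be the smallest dyadic number with $\e_0\s'^3\ge2m_0$, and let $\s=\min(\s',\ell)$. Then
\begin{equation}\label{sigma}
\s\le Cm_0^{1/3}=Cd\,(d/r)^{4/3}.
\end{equation}
In particular $\s\le d/(4K)$ for small $\e$.

We claim that
\begin{equation}\label{speed2}
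|u_\s-u_\ell|(t,y)\le g(t)\quad\mbox{whenever }\hat\beta(t,y)\le s_0+K\s.
\end{equation}
This is trivial if $\s=\ell$. Otherwise $\s=\s'$, and by Step 2, \eqref{eps0} and \eqref{large} it suffices to check that $|\cF(t)\cap B(y,R)|\le\e_0R^3$ for $\s\le R\le r/(2K)$. For such $R$, the ball $B(y,R)$ lies in $\{\hat\beta<s_0+2KR\}$. So the volume in question is at most $m(s_0+2KR)$.

If $R\le d$, this is at most $2m_0\le\e_0R^3$, by \eqref{doub}. If $R>d$, then \eqref{pigeon} gives $w(s_0+2KR)\le\min(2R,\e r)$. Since $m=w^3(w/r)^4$, the volume is then at most $8\e^4R^3\le\e_0R^3$. This proves \eqref{speed2}.

\step{Step 4. The shell cannot be crossed.}

By \eqref{doub}, there is a set of foreign labels $a'$, of measure at least $m_0/2$, with the following property. On some time interval $I'$, the function $\hat\beta(t,X(t,a'))$ passes from $s_0$ to $s_0-d$ and stays strictly between these values.

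Let $Z$ be the curve which Lemma \ref{shadow} associates with such a trajectory at scale $\s$. By \eqref{dbeta} and \eqref{speed2}, on $I'$ we have
\[
\frac d{dt}\hat\beta(t,Z)\ge Kg-K|u_\s-u_\ell|(t,Z)-K|\dot Z-u_\s(Z)|\ge-C\s V_\s(t,X(t,a'))^2.
\]
As $\hat\beta(t,Z)$ decreases by at least $d-2K\s\ge d/2$, integration in $t$ and $a'$ gives
\begin{equation}\label{cross}
m_0d\le C\s\int_I\int_{\Omega(t)}V_\s^2\,dy\,dt,\qquad\Omega(t)=\cF(t)\cap\{s_0-d<\hat\beta<s_0\}.
\end{equation}
Note that $|\Omega(t)|\le m_0$.

On $\Omega'=\Omega(t)+B(0,2\s)$, we split $u=u_d+(u-u_d)$. By \eqref{N},
\[
\|u_d\|_{L^\infty(\Omega')}\le Cd^{-1/2}\|u\|_{L^6(B(Y(t),7Kr))}\le C(r/d)^{1/2}n.
\]
Moreover $|u-u_d|(y)\le C\int_{B(y,d)}|y-z|^{-2}|\na u(z)|\,dz$. So the Hardy-Littlewood-Sobolev inequality gives
\[
\|u-u_d\|_{L^6(\Omega')}\le C\|\na u\|_{L^2(\{|\hat\beta-s_0|<3Kd\})}.
\]
By H\"older's inequality, the maximal theorem and \eqref{pigeon}, we deduce that
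\[
\int_I\int_{\Omega(t)}V_\s^2\,dy\,dt\le Cm_0^{2/3}\e d+Cm_0\frac rd.
\]
Inserting this in \eqref{cross} and using \eqref{sigma}, we obtain
\[
d\le C\e d+Cd\,(d/r)^{1/3}\le C\e^{1/3}d.
\]
This is impossible for small $\ell$. Hence $m(r)=0$, and \eqref{goal} follows.
\end{proof}

\section{The proof of Proposition \ref{prop3}}\label{S5}

With $c=\rho_0(a)$, replace $(\rho,u)$ by $(c^{-1}\rho(ct,x),\,cu(ct,x))$. This is again a solution, so we may assume that $\rho_0(a)=1$. The bound \eqref{small} still holds up to a constant factor.

For $2\le q\le\infty$, define $p=p(q)$ by $2/q+3/p=3/2$. We use the scaling invariant quantities
\[
Z_q(z,r)=r^{-1/2}\|u\|_{L^qL^p(Q_r(z))}.
\]

\begin{lem}\label{dual}
Let $4\le q<\infty$ and $1/\tilde q=1/2-1/q$. There are $\eta_q>0$ and $C_q$ with the following property. If $Q_r(z)\subset\,]T/2,T[\,\times\R^3$ and $|\rho-1|\le\eta_q$ on $Q_r(z)$, then for $0<\vartheta\le1/2$,
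\[
Z_q(z,\vartheta r)\le C_q\bigl(\vartheta^{1/4}+\vartheta^{-1/2}Z_{\tilde q}(z,r)\bigr)Z_q(z,r).
\]
\end{lem}

\begin{proof}
By continuity in $z$, we may assume that the cylinder ends before time $T$, so that $u$ is bounded on it. By scaling and translation we take it to be $Q_1=\,]-1,0[\,\times B_1$. Note that $2<p\le3$ and $p(\tilde q)\ge3$.

Let $f\in C_c^\infty(Q_\vartheta)$ with $\|f\|_{L^{q'}L^{p'}}=1$. We solve the backward problem
\[
-\rho(\p_t\phi+u\cdot\na\phi)-\D\phi+\na P=f,\quad\dive\phi=0,\quad\phi|_{\p B_1}=0,\quad\phi|_{t=0}=0,
\]
with $P$ of mean zero on $B_1$. Since $\rho-1$ is small and $u$ is bounded, Lemma \ref{stokes} gives, by perturbation, a solution with $(\p_t\phi,\na^2\phi,\na P)\in L^2(Q_1)$. We multiply by $\phi$ and use the mass equation and $\|\phi\|_{L^qL^p}\le C\|\phi\|_{L^\infty L^2\cap L^2H^1}$. This yields
\begin{equation}\label{phi}
\|\phi\|_{L^\infty L^2}+\|\phi\|_{L^2H^1}\le C.
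\end{equation}

Define $s>1$ by $1/s=\max(5/6,\,1/p'+1/4)$. Then $W^{1,s}(B_1)\subset L^{p'}(B_1)$, and
\[
\|f\|_{L^{q'}L^s}\le C\vartheta^{3/4},\qquad\|u\cdot\na\phi\|_{L^{q'}L^s}\le C\|u\|_{L^{\tilde q}L^3}.
\]
Use Lemma \ref{stokes} in $L^{q'}L^s$, and absorb $(\rho-1)\p_t\phi$ by taking $\eta_q$ small. We get
\begin{equation}\label{max}
\|(\p_t\phi,\na^2\phi,\na P)\|_{L^{q'}L^s}\le C\Theta,\qquad\Theta=\vartheta^{3/4}+\|u\|_{L^{\tilde q}L^3(Q_1)}.
\end{equation}

Let $\zeta$ be smooth, equal to $1$ on $Q_{1/2}$, and zero near the parabolic boundary of $Q_1$. Let $\psi=\mathcal B(\phi\cdot\na\zeta)$, where $\mathcal B$ is the Bogovski\u\i\ operator of Lemma \ref{stokes}. Testing the momentum equation with the solenoidal field $\zeta\phi-\psi$, we find
\begin{align*}
\iint u\cdot f={}&\iint u\cdot\bigl(-P\na\zeta+(\rho\p_t\zeta+\D\zeta)\phi+2\na\zeta\cdot\na\phi-\rho\p_t\psi-\D\psi\bigr)\\
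&+\iint\rho u\cdot\bigl((u\cdot\na\zeta)\phi-u\cdot\na\psi\bigr).
\end{align*}
By \eqref{max} and the embedding $W^{1,s}\subset L^{p'}$, the functions $P$, $\phi$, $\na\phi$, $\p_t\psi$ and $\na^2\psi$ are bounded by $C\Theta$ in $L^{q'}L^{p'}$. By \eqref{phi}, $\phi$ and $\na\psi$ are bounded in $L^2L^6$. So the last integral is at most $C\|u\|_{L^qL^p}\|u\|_{L^{\tilde q}L^3}$. By duality,
\[
\|u\|_{L^qL^p(Q_\vartheta)}\le C\Theta\|u\|_{L^qL^p(Q_1)},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
We write $Q_r=Q_r(T,x)$ and $B_r=B(x,r)$. By \eqref{cont}, $|\rho-1|$ is as small as we wish on $Q_r$ when $r$ is small. We shrink the cylinder finitely many times.

\step{Step 1. A Morrey bound.}

At the center $(T,x)$, \eqref{small} and \eqref{energy} give $Z_2(r)\le Cr^\delta$ and $Z_\infty(r)\le Cr^{-1/2}$. Fix $q>2+1/\delta$. By interpolation,
\[
Z_{\tilde q}(r)\le Cr^{\delta(1-2/q)-1/q}\to0\quad\mbox{as }r\to0.
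\]
Choose $\vartheta$ with $C_q\vartheta^{1/4}\le1/4$. Lemma \ref{dual} then gives $Z_q(\vartheta r)\le Z_q(r)/2$ for all small $r$, so $Z_q(r)\to0$. Interpolating with $Z_2$, we get $Z_4(r)\to0$.

We now use Lemma \ref{dual} with $q=\tilde q=4$. It gives $\vartheta$ and $\e_1>0$ such that $Z_4(z,r)\le\e_1$ implies $Z_4(z,\vartheta r)\le\vartheta^{1/8}Z_4(z,r)$. For small $r_0$ and every $z\in Q_{r_0}$, we have $Q_{r_0}(z)\subset Q_{2r_0}$, and hence $Z_4(z,r_0)\le\e_1$. By iteration $Z_4(z,r)\le Cr^{1/8}$. Therefore
\begin{equation}\label{morrey}
\frac1{|Q_r(z)|}\iint_{Q_r(z)}|u|^2\le Cr^{-7/4}\quad\mbox{for }z\in Q_{r_0},\ r\le r_0.
\end{equation}

\step{Step 2. The $L^{24}$ bound.}

This step adapts the argument of \cite{OL}. The field $\PP(\rho u)=u-\PP((1-\rho)u)$ solves a forced heat equation. With the operators $\mathcal M$ and $\mathcal D$ of Lemma \ref{heat}, Duhamel's formula reads
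\begin{equation}\label{mild}
u=e^{(t-T/2)\D}\PP(\rho u)(\tfrac T2)+\mathcal M\bigl((1-\rho)u\bigr)-\mathcal D(\rho u\otimes u).
\end{equation}
Fix $T'<T$, and let $Q_R'=Q_R\cap\{t<T'\}$. Let $r_0/2\le R<R'\le r_0$. By Lemma \ref{heat} and \eqref{energy}, the first term of \eqref{mild} and the sources outside $Q'_{R'}$ contribute at most $C(R'-R)^{-C}$ on $Q'_R$.

Let $F={\bf 1}_{Q'_{R'}}|u|^2$, and let $\mathsf MF$ be its parabolic maximal function. By the kernel bound for $\mathcal D$ and \eqref{morrey}, on $Q_R'$ we have
\[
|\mathcal D({\bf 1}_{Q'_{R'}}\rho u\otimes u)|\le C\sum_\s\s\min(\mathsf MF,\s^{-7/4})\le C(\mathsf MF)^{3/7}.
\]
The $L^{24}(Q_R')$ norm of the right-hand side is at most $C\|u\|_{L^{24}(Q'_{R'})}^{6/7}$. Since $\mathcal M$ is bounded on $L^{24}$ and $1-\rho$ is small, we obtain
\[
\|u\|_{L^{24}(Q'_R)}\le\tfrac12\|u\|_{L^{24}(Q'_{R'})}+C(R'-R)^{-C},
\]
with $C$ independent of $T'$. Lemma \ref{iter} and the limit $T'\to T$ give $u\in L^{24}(Q_{r_0/2})$.

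\step{Step 3. The $L^2C^{1/10}$ bound.}

We use Lemma \ref{frozen} with $c=1$ and $\theta=1/2$. Choose a dyadic $R_0$ so small that $u\in L^{24}(Q_{2R_0})$ and $|\rho-1|\le\omega$ on $Q_{2R_0}$. At each point of $Q_{R_0}$, the density is then nearly constant above every scale.

We always have $U_R+U_R'\le C\|\na u(s)\|_{L^2}$. For $y\in B_{R_0}$ and $R\le R_0$, we also have $U_R(s,y)\le CR^{3/8}\|u(s)\|_{L^{24}(B_{2R_0})}$. We use the second bound when $\tau\le R_0^2$, and we note that $\int_{R_0^2}^\infty k_\s\,d\tau\le C\s$. By \eqref{CS},
\[
\|u_\s-u_{2\s}\|_{L^1L^\infty(Q_{R_0})}\le C\s^{1/2}+C\sum_{\s\le R\le R_0}(\s/R)^{1/2}(R^{3/8}+\s)\le C\s^{3/8}.
\]
On the other hand, $\|u_\s-u_{2\s}\|_{L^{24}L^\infty(Q_{R_0})}\le C\s^{-1/8}$. Interpolating with the weights $11/23$ and $12/23$, and summing over smaller scales, we get
\[
\|u-u_\s\|_{L^2L^\infty(Q_{R_0})}\le C\s^{21/184}.
\]
The identity
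\[
\na(u_\s-u_{2\s})=\na\varphi^\s*(u-u_{2\s})-\na\varphi^{2\s}*(u-u_\s)
\]
gives the corresponding bound for the gradient on $Q_{R_0/2}$. As $21/184>1/10$, summation over $\s$ yields $u\in L^2C^{1/10}(Q_{R_0/2})$. This proves \eqref{reg1}.

\step{Step 4. H\"older continuity up to time $T$.}

Assume now that $\rho_0$ is $C^\alpha$ near $a$. By Step 3, the function
\[
n(t)=C\bigl(\|u(t)\|_{C^{1/10}(B_{R_0/2})}+\|u(t)\|_{L^2}\bigr)
\]
is square integrable near $T$. So there is $t_2<T$ with the following property. Every trajectory which meets $B_{R_0/8}$ during $[t_2,T[$ stays in $B_{R_0/4}$ on that interval, and is $\frac1{10}$-good there. The trajectory $X(\cdot,a)$ is one of them. By Corollary \ref{two}, the maps $X(t,\cdot)^{-1}$ are uniformly Lipschitz on a small ball around $x$, for $t$ close to $T$, and they send that ball into a small neighborhood of $a$. Hence $\rho\in L^\infty C^\alpha(Q_{r_1})$ for some small $r_1$.

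Let $\Lambda(R)$ be the supremum of the seminorms $[u(t)]_{C^\alpha(B_R)}$ over $T-R^2<t<T'$. It is finite because $H^2\subset C^\alpha$. Let $r_1/2\le R<R'\le r_1$. Take a cutoff $\zeta(y)$ which equals $1$ on $B_{(R+R')/2}$ and is supported in $B_{R'}$. Put $f=\zeta(1-\rho)u\,{\bf 1}_{\{T-R'^2<t<T'\}}$. Then
\[
\sup_t[f(t)]_{C^\alpha(\R^3)}\le\|1-\rho\|_{L^\infty(Q_{r_1})}\Lambda(R')+C(R'-R)^{-1}\|u\|_{L^\infty(Q'_{R'})}.
\]
By \eqref{energy}, $\|u\|_{L^\infty(Q'_{R'})}\le\e\Lambda(R')+C\e^{-C}$ for all small $\e>0$.

We insert these bounds in \eqref{mild}, with $\e$ a small multiple of $R'-R$. We use Lemma \ref{heat} for $\mathcal Mf$, for the sources at a distance, and for $\mathcal D({\bf 1}_{Q_{r_1}}\rho u\otimes u)$, whose argument lies in $L^{12}$ by Step 2. The result is
\[
\Lambda(R)\le\tfrac12\Lambda(R')+C(R'-R)^{-C}.
\]
By Lemma \ref{iter}, $\Lambda(r_1/2)$ is bounded independently of $T'$. Together with \eqref{energy}, this proves \eqref{reg2}.
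\end{proof}

\appendix
\section{Tool box}\label{app}

We use Frostman's lemma in the following form \cite{Ma}. If a Borel set has Hausdorff dimension greater than $d>0$, then it contains a compact set which carries a probability measure $\nu$ with $\nu(B(x,r))\le Cr^d$ for all $x$ and $r$.

\begin{lem}\label{lorentz}
If $1\le p<q<\infty$ and $f$ belongs to the Lorentz space $L^{q,2}(\R^3)$, then
\[
\sum_{R\ {\rm dyadic}}\Bigl(R^{3/q}\sup_x\av f{p;x,R}\Bigr)^2\le C\|f\|_{L^{q,2}}^2.
\]
\end{lem}

\begin{proof}
Let $f^*$ be the decreasing rearrangement of $f$, and let $c_i=2^{3i/q}f^*(2^{3i})$. Then $\|c\|_{\ell^2}\le C\|f\|_{L^{q,2}}$. For $R=2^j$ we have $\int_{B(x,R)}|f|^p\le\int_0^{|B(x,R)|}(f^*)^p$, so
\[
R^{3/q}\av f{p;x,R}\le C\sum_{i\le j}2^{-3(j-i)(1/p-1/q)}c_i.
\]
We conclude by Young's inequality.
\end{proof}

\begin{lem}[\cite{GS,Gal}]\label{stokes}
Let $B_1$ be the unit ball, and let $1<q,s<\infty$. For $f\in L^q(0,1;L^s(B_1))$, the problem
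\[
\p_t\phi-\D\phi+\na P=f,\quad\dive\phi=0,\quad\phi|_{\p B_1}=0,\quad\phi|_{t=0}=0
\]
has a unique solution such that $\|(\p_t\phi,\na^2\phi,\na P)\|_{L^qL^s}\le C\|f\|_{L^qL^s}$.

There is also a linear operator $\mathcal B$, defined on functions of mean zero on $B_1$, such that $\dive\mathcal Bf=f$. It is bounded from $L^s$ to $W^{1,s}_0$ and from $W_0^{1,s}$ to $W_0^{2,s}$, for all $1<s<\infty$.
\end{lem}

\begin{lem}\label{heat}
For $T/2<t<T$, let
\begin{gather*}
\mathcal Mf(t)=\PP f(t)+\int_{T/2}^t\D e^{(t-s)\D}\PP f(s)\,ds,\\
\mathcal DF(t)=\int_{T/2}^te^{(t-s)\D}\PP\dive F(s)\,ds.
\end{gather*}
\begin{itemize}
\item[(1)] The operator $\mathcal M$ is bounded on $L^q_{t,x}$ for $1<q<\infty$. For compactly supported $f$ and $0<\alpha<1$, we have $\sup_t[\mathcal Mf(t)]_{C^\alpha}\le C\sup_t[f(t)]_{C^\alpha}$.
\item[(2)] The kernel of $\mathcal D$ is bounded by $C(|x|+\sqrt{t-s})^{-4}$. For $0<\alpha\le1/2$, we have $\sup_t[\mathcal DF(t)]_{C^\alpha}\le C\|F\|_{L^{12}_{t,x}}$.
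\item[(3)] If $f$ and $F$ vanish on $Q_d(t,x)$, with $d\le1$, then for $k=0,1$
\[
|\na^k\mathcal Mf(t,x)|+|\na^k\mathcal DF(t,x)|\le Cd^{-C}\bigl(\|f\|_{L^\infty L^2}+\|F\|_{L^\infty L^1}\bigr).
\]
\end{itemize}
\end{lem}

Part (1) is the maximal regularity of the heat equation in Lebesgue and H\"older spaces, combined with the boundedness of $\PP$ on these spaces; see \cite{BCD,LR}. Parts (2) and (3) follow from the bound $C(|x|+\sqrt\tau)^{-3-k}$ for the kernel of $\na^ke^{\tau\D}\PP$, $\tau\ge0$; see \cite{LR}. For the second assertion in (2), this bound gives
\[
[e^{\tau\D}\PP\dive F]_{C^\alpha}\le C\tau^{-\frac{1+\alpha}2-\frac18}\|F\|_{L^{12}},
\]
and the time factor belongs to $L^{12/11}(0,T)$.

\begin{lem}[\cite{Gi}]\label{iter}
Let $\Lambda\ge0$ be bounded on $[r/2,r]$, and let $A,b>0$. Suppose that $\Lambda(R)\le\frac12\Lambda(R')+A(R'-R)^{-b}$ whenever $r/2\le R<R'\le r$. Then $\Lambda(r/2)\le C_bAr^{-b}$.
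\end{lem}

\end{document}
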